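\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}_q}
\newcommand{\Naw}{\widetilde{N}_{\mathrm{AW}}}
\newcommand{\naw}{\tilde{n}_{\mathrm{AW}}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle_r}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Askey-Wilson second main theorem]{A short proof of the second main theorem for the Askey-Wilson divided difference operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Chiang and Feng's truncated second main theorem for the Askey-Wilson divided difference operator. It covers all meromorphic functions of finite logarithmic order outside the kernel of the operator, with the original error term and no exceptional set. The proof uses no logarithmic difference estimate. It applies the classical bound for the maximum modulus of a canonical product to the entries of a two-by-two determinant. The Askey-Wilson type defect relation and Picard theorem follow. As a supplement, we give short proofs of the logarithmic difference estimate itself and of the untruncated second main theorem.
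\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $q$ is a complex number with $0<|q|<1$. The divided difference operator $\D$ of Askey and Wilson \cite{AW} does for their orthogonal polynomials what the derivative does for the Jacobi polynomials. Chiang and Feng \cite{CF} showed that it can also replace the derivative in Nevanlinna theory. They introduced a counting function $\Naw$ which discounts the $a$-points of $f$ that are matched by zeros of $\D f$. Their main theorem says that if $f$ has finite logarithmic order $\sigma_{\log}$ and $\D f\not\equiv0$, then
\begin{equation}\label{E:intro}
(p-1)\,T(r,f)\le\sum_{a\in A}\Naw(r,f=a)
+O\big((\log r)^{\sigma_{\log}-1+\varepsilon}\big)+O(\log r)
\end{equation}
for any set $A=\{a_1,\dots,a_p,\infty\}$ of $p+1\ge3$ values.

For an illustration, take $t\ne0$ and
\[
f(x)=\prod_{n=0}^\infty\big(1-2tq^nx+t^2q^{2n}\big).
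\]
This function vanishes at each point $x_n=(tq^n+q^{-n}/t)/2$, but $\Naw$ counts only finitely many of these zeros. Thus $0$ and $\infty$ both behave like omitted values, and \eqref{E:intro} implies that no third value does.

The proof in \cite{CF} follows Nevanlinna's route through the logarithmic difference estimate
\begin{equation}\label{E:intro-log}
m\big(r,\D f/f\big)=O\big((\log r)^{\sigma_{\log}-1+\varepsilon}\big).
\end{equation}
This is obtained from the Poisson-Jensen formula and a uniform bound for singular integrals over perturbed circles \cite[\S4]{CF}. The truncation then requires a comparison of shifted and unshifted counting functions \cite[\S5]{CF}, and a bound for the growth of $\D f$.

Estimates like \eqref{E:intro-log} are also the basis of the theories for the ordinary difference operator (Halburd and Korhonen \cite{HK}), the $q$-difference operator (Barnett et al.\ \cite{BHKM}) and the Wilson operator (Cheng and Chiang \cite{CC}). Yu, Heittokangas, Wang and Wen \cite{YHWW} extended \eqref{E:intro-log} to functions of finite $\varphi$-order. Tan and Korhonen \cite{TK} proved second main theorems for holomorphic curves by means of an Askey-Wilson Wronskian-Casorati determinant. Their argument again uses a logarithmic difference estimate, derived from the inequalities of \cite[\S4]{CF}, and a comparison of shifted counting functions \cite[Lemmas 3.2 and 3.3]{TK}.

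We show here that \eqref{E:intro} needs none of these estimates. Up to the error term, \emph{any} two distinct values $a,b\in A$ satisfy
\begin{gather}
T(r,f)\le\max\{N(r,f=a),\,N(r,f=b)\},\label{E:idea-1}\\
\sum_{c\in A}\big(N(r,f=c)-\Naw(r,f=c)\big)\le N(r,f=a)+N(r,f=b).\label{E:idea-2}
\end{gather}
Both inequalities come from an upper bound for the maximum modulus of a canonical product. Now fix $r$. By \eqref{E:idea-2}, the two smallest of the $p+1$ counting functions cover the whole loss caused by truncation. By \eqref{E:idea-1}, each of the other $p-1$ is at least $T(r,f)$. This is \eqref{E:intro}.

The ingredients are classical. The bound for canonical products is textbook material \cite[Chapter 2]{GO}; for finite logarithmic order see Chern \cite{Chern}. It appears in \cite[\S9]{CF} in the computation of examples, and in \cite[Theorem 3.5]{TK} in the construction of homogeneous coordinates. Relations like \eqref{E:idea-1} for slowly growing functions go back to Valiron \cite{Valiron}; see also \cite{AC}. Ordering linear forms by size and changing the basis in a determinant is Cartan's device \cite{Cartan}. Our proof of \eqref{E:idea-2} is modelled on the degree count in the Stothers-Mason theorem for polynomials, whose difference version is due to Ishizaki, Korhonen, Li and Tohge \cite{IKLT}. There is a related shortcut in $p$-adic Nevanlinna theory, where Ru \cite{Ru} deduced the second main theorem without ramification term from the first. What we add is the observation that these tools give the complete truncated theorem of \cite{CF}, including its error term.

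We fix notation in \S\ref{S:notation} and state the theorems in \S\ref{S:statements}. The whole proof of \eqref{E:intro} is in \S\ref{S:products} and \S\ref{S:proof}. The defect relation is deduced in \S\ref{S:defect}. Since \eqref{E:intro-log} and the untruncated second main theorem are of independent interest, we give short proofs of them in \S\ref{S:log}.

\section{Askey-Wilson operator and counting functions}\label{S:notation}

We use the standard functions $m(r,f)$, $N(r,f)$ and $T(r,f)$ of Nevanlinna theory \cite{Hayman}. The counting functions of the $a$-points of $f$, for $a\in\Chat$, are written $n(r,f=a)$ and $N(r,f=a)$. We also put
\[
M(r,g)=\max_{|x|=r}|g(x)|,\qquad
\mean{u}=\frac1{2\pi}\int_0^{2\pi}u(re^{i\phi})\,d\phi .
\]
All $O$-terms refer to $r\to\infty$, with no exceptional set. The \emph{logarithmic order} of $f$ is
\[
\sigma_{\log}=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log\log r}.
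\]
It is at least $1$ when $f$ is non-constant.

Besides the first main theorem, we use two classical results (see \cite[Chapter 1]{Hayman} and \cite[Chapters 1 and 2]{GO}). \emph{Hadamard's theorem} says that a meromorphic function $F\not\equiv0$ of order less than one has the form
\[
F(x)=Cx^m\prod_j(1-x/c_j)\Big/\prod_j(1-x/d_j),\qquad C\ne0,\quad m\in\mathbb{Z}.
\]
Here $c_j$ and $d_j$ are its non-zero zeros and poles, repeated according to multiplicity, and the products converge absolutely. \emph{Jensen's formula} gives
\[
\mean{\log|F|}=N(r,1/F)-N(r,F)+O(1)
\]
for every meromorphic $F\not\equiv0$. For a function $W\not\equiv0$ that is holomorphic only on $r_0\le|x|<\infty$, it takes the form
\begin{equation}\label{E:jensen}
\sum_{r_0<|x|<r}(\ord_xW)\log\frac r{|x|}=\mean{\log|W|}+O(\log r),
\end{equation}
where $\ord_xW$ is the order of vanishing at $x$. Indeed, by the argument principle, $t\frac{d}{dt}\langle\log|W|\rangle_t$ differs by a constant from the number of zeros in $r_0<|x|<t$, and we integrate this against $dt/t$.

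We turn to the operator. Fix a square root $q^{1/2}$. Write $x=(z+z^{-1})/2$, where $|z|>1$ if $x\notin[-1,1]$ and $z=x+i\sqrt{1-x^2}$ otherwise. The \emph{Askey-Wilson operator} is
\[
(\D f)(x)=\frac{f(\hat x)-f(\check x)}{\hat x-\check x},\qquad
\hat x=\frac{q^{1/2}z+q^{-1/2}z^{-1}}2,\quad
\check x=\frac{q^{-1/2}z+q^{1/2}z^{-1}}2 .
\]
If $f$ is meromorphic, this quotient is meromorphic in $z\ne0$ and invariant under $z\mapsto1/z$. It is therefore a meromorphic function of $x\in\mathbb{C}$.

For large $|x|$, the function $z=2x+O(1/x)$ is holomorphic, and the point $\hat x$ has parameter $q^{1/2}z$. So we can fix $r_0>1$ such that on $|x|\ge r_0$ the functions $\hat x$ and
\[
y=y(x):=\frac{qz+q^{-1}z^{-1}}2=qx+O(1/x)
\]
are holomorphic and satisfy
\begin{equation}\label{E:shift}
|y|<|x|,\qquad(\D f)(\hat x)=\frac{f(y)-f(x)}{y-x}.
\end{equation}

Finally, we recall the counting functions of \cite[\S7]{CF}. Let $x$ be an $a$-point of $f$ of multiplicity $h(x)$. Let $k'(x)$ be the multiplicity of $\hat x$ as a zero of $\D f$ if $a\ne\infty$, and as a zero of $\D(1/f)$ if $a=\infty$. We put $k'(x)=0$ if $\hat x$ is not such a zero. With $k(x)=\min\{h(x),k'(x)\}$, set
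\[
\naw(r,f=a)=\sum_{|x|<r,\ f(x)=a}\big(h(x)-k(x)\big).
\]
The function $\Naw(r,f=a)$ is obtained by the usual integration. That is, each term is multiplied by $\log(r/|x|)$, or by $\log r$ if $x=0$. We abbreviate $\Naw(r,f=\infty)$ to $\Naw(r,f)$.

\section{Askey-Wilson type Second Main Theorems}\label{S:statements}

The main theorem is the following truncated form of the second main theorem.

\begin{theorem}[{\cite[Theorem 7.1]{CF}}]\label{T:main}
Let $f$ be meromorphic in $\mathbb{C}$, with $\sigma_{\log}<\infty$ and $\D f\not\equiv0$. If $a_1,\dots,a_p$ are $p\ge2$ distinct complex numbers and $\varepsilon>0$, then
\begin{equation}\label{E:main}
\begin{split}
(p-1)\,T(r,f)&\le\Naw(r,f)+\sum_{\nu=1}^p\Naw(r,f=a_\nu)\\
&\qquad+O\big((\log r)^{\sigma_{\log}-1+\varepsilon}\big)+O(\log r)
\end{split}
\end{equation}
for all sufficiently large $r$.
\end{theorem}

We prove it in \S\ref{S:proof}. In \cite{CF} it is deduced from the next two theorems. Our proof uses neither of them, and we return to them only in \S\ref{S:log}.

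\begin{theorem}[{\cite[Theorem 3.1]{CF}}]\label{T:log}
For $f$ and $\varepsilon$ as in Theorem \ref{T:main},
\[
m\big(r,\D f/f\big)=O\big((\log r)^{\sigma_{\log}-1+\varepsilon}\big).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.5]{CF}}]\label{T:untruncated}
Under the hypotheses of Theorem \ref{T:main},
\[
m(r,f)+\sum_{\nu=1}^pm\Big(r,\frac1{f-a_\nu}\Big)
\le2\,T(r,f)-\mathfrak{N}_{\mathrm{AW}}(r,f)+O\big((\log r)^{\sigma_{\log}-1+\varepsilon}\big),
\]
where $\mathfrak{N}_{\mathrm{AW}}(r,f)=2N(r,f)-N(r,\D f)+N(r,1/\D f)$.
\end{theorem}

From now on $f$ is as in Theorem \ref{T:main}, and we write
\[
A=\{a_1,\dots,a_p,\infty\},\qquad s=\sigma_{\log}+\varepsilon .
\]
Thus $s>1$ and $T(r,f)=O((\log r)^s)$.

\section{A maximum modulus estimate}\label{S:products}

Let $g_\infty(x)=x^l\prod_j(1-x/d_j)$ be the product whose zeros are the poles of $f$, with the same multiplicities. For $a\in\mathbb{C}$ put
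\begin{equation}\label{E:pencil}
g_a=(f-a)\,g_\infty=g_0-a\,g_\infty .
\end{equation}
Each $f-a$ has order zero. So by Hadamard's theorem every $g_a$, $a\in\Chat$, is an entire function of the form
\begin{equation}\label{E:product}
g_a(x)=Cx^m\prod_j(1-x/c_j),\qquad C\neq0,\quad m\ge0,
\end{equation}
whose zeros are exactly the $a$-points of $f$, with their multiplicities. The following standard estimate is the only place where we need the growth of $f$ again in proving Theorem \ref{T:main}.

\begin{lemma}\label{L:max}
For each $a\in\Chat$,
\[
\log M(r,g_a)\le N(r,f=a)+O\big((\log r)^{s-1}\big).
\]
\end{lemma}

\begin{proof}
We have $N(r,f=a)=m\log r+\sum_j\log^+(r/|c_j|)$, and $\log(1+t)\le\log^+t+\min\{1,t\}$ for $t>0$. Hence \eqref{E:product} gives
\[
\log M(r,g_a)\le\log|C|+N(r,f=a)+\sum_j\min\{1,r/|c_j|\}.
\]
Write $n(t)=n(t,f=a)$. For $t>1$,
\[
n(t)\log t\le N(t^2,f=a)\le T(t^2,f)+O(1),
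\]
so $n(t)=O((\log t)^{s-1})$. Since $\min\{1,r/|c|\}=r\int_{\max\{r,|c|\}}^\infty t^{-2}\,dt$, it follows that
\begin{equation}\label{E:tail}
\sum_j\min\Big\{1,\frac r{|c_j|}\Big\}\le r\int_r^\infty\frac{n(t)}{t^2}\,dt
=\int_1^\infty\frac{n(ru)}{u^2}\,du=O\big((\log r)^{s-1}\big).
\end{equation}
In the last step we used $\log(ru)\le(1+\log u)\log r$ for $r\ge e$ and $u\ge1$.
\end{proof}

\section{Proof of the Second Main Theorem \ref{T:main}}\label{S:proof}

Let $\mu(r)$ be the sum of the two smallest of the $p+1$ numbers $N(r,f=a)$, $a\in A$. The theorem follows on adding the two inequalities
\begin{gather}
(p-1)\,T(r,f)\le\sum_{a\in A}N(r,f=a)-\mu(r)+O\big((\log r)^{s-1}\big),\label{E:I}\\
\sum_{a\in A}\big(N(r,f=a)-\Naw(r,f=a)\big)\le\mu(r)+O\big((\log r)^{s-1}+\log r\big).\label{E:II}
\end{gather}
Since $A$ is finite, the implied constants below can be taken to be the same for all pairs $a,b\in A$. We may therefore choose the pair depending on $r$.

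\subsubsection*{Proof of \eqref{E:I}}
By Jensen's formula for $g_\infty$,
\[
T(r,f)=\mean{\log^+|f|+\log|g_\infty|}+O(1)
=\mean{\log\max\{|g_0|,|g_\infty|\}}+O(1).
\]
Let $a,b\in A$ be distinct. By \eqref{E:pencil}, both $g_0$ and $g_\infty$ are linear combinations of $g_a$ and $g_b$ with constant coefficients. So Lemma \ref{L:max} yields
\begin{align*}
T(r,f)&\le\max\{\log M(r,g_a),\,\log M(r,g_b)\}+O(1)\\
&\le\max\{N(r,f=a),\,N(r,f=b)\}+O\big((\log r)^{s-1}\big).
\end{align*}
Given $r$, list $A$ as $b_0,\dots,b_p$ with $N(r,f=b_0)\le\dots\le N(r,f=b_p)$. Applying the last inequality to the pairs $b_0,b_\nu$ for $\nu=2,\dots,p$, and summing, we obtain \eqref{E:I}.

\subsubsection*{Proof of \eqref{E:II}}
On $|x|\ge r_0$ consider the holomorphic function
\[
W(x)=g_\infty(x)\,g_0(y)-g_\infty(y)\,g_0(x),\qquad y=y(x).
\]
Applying \eqref{E:shift} to $f=g_0/g_\infty$ and to $1/f$, we find
\begin{align*}
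W(x)&=(y-x)\,g_\infty(x)\,g_\infty(y)\cdot(\D f)(\hat x)\\
&=(x-y)\,g_0(x)\,g_0(y)\cdot\big(\D(1/f)\big)(\hat x).
\end{align*}
Thus $W\not\equiv0$, because $\D f\not\equiv0$. In both lines the factor before the dot is holomorphic, and so is the map $x\mapsto\hat x$. Hence
\[
k(x)\le k'(x)\le\ord_xW\qquad(|x|>r_0),
\]
whether $f(x)$ is finite or infinite.

The left side of \eqref{E:II} counts each point of $f^{-1}(A)$ once, with weight $k(x)$. The finitely many such points in $|x|\le r_0$ contribute $O(\log r)$. Therefore \eqref{E:jensen} gives
\begin{equation}\label{E:loss}
\sum_{a\in A}\big(N(r,f=a)-\Naw(r,f=a)\big)\le\log M(r,W)+O(\log r).
\end{equation}

Now let $a,b\in A$ be distinct, with $b\ne\infty$ say. By \eqref{E:pencil},
\[
g_a(x)\,g_b(y)-g_a(y)\,g_b(x)=
\begin{cases}(b-a)\,W(x),&a\ne\infty,\\ W(x),&a=\infty.\end{cases}
\]
Since $|y|<|x|$, the maximum principle bounds the modulus of the left side on $|x|=r$ by $2M(r,g_a)M(r,g_b)$. So Lemma \ref{L:max} yields
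\[
\log M(r,W)\le N(r,f=a)+N(r,f=b)+O\big((\log r)^{s-1}\big).
\]
Taking $\{a,b\}=\{b_0,b_1\}$ and substituting into \eqref{E:loss}, we obtain \eqref{E:II}. This completes the proof of Theorem \ref{T:main}.\qed

\section{Askey-Wilson type defect relation and Picard theorem}\label{S:defect}

Following \cite[\S8]{CF}, put
\[
\Theta_{\mathrm{AW}}(a)=1-\limsup_{r\to\infty}\frac{\Naw(r,f=a)}{T(r,f)}\in[0,1],
\]
and call $a$ an \emph{AW-Picard value} of $f$ if $\naw(r,f=a)$ is bounded.

\begin{theorem}[{see \cite[Theorems 8.1 and 8.4]{CF}}]\label{T:defect}
If $f$ is transcendental, $\sigma_{\log}<\infty$ and $\D f\not\equiv0$, then
\[
\sum_{a\in\Chat}\Theta_{\mathrm{AW}}(a)\le2 .
\]
In particular, $f$ has at most two AW-Picard values.
\end{theorem}

\begin{proof}
Take $\varepsilon=1/2$, and choose $r_n\to\infty$ with $T(r_n,f)\ge(\log r_n)^{\sigma_{\log}-1/4}$. As $f$ is transcendental, $\log r=o(T(r,f))$. So the error in \eqref{E:main} is $o(T(r,f))$ along this sequence. Dividing by $T(r_n,f)$ gives
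\[
p-1\le\sum_{a\in A}\big(1-\Theta_{\mathrm{AW}}(a)\big),
\]
that is, $\sum_{a\in A}\Theta_{\mathrm{AW}}(a)\le2$. Every finite set of values lies in some $A$, which proves the first assertion. An AW-Picard value has $\Naw(r,f=a)=O(\log r)$, and hence $\Theta_{\mathrm{AW}}(a)=1$.
\end{proof}

\section{Logarithmic differences and proofs of Theorems \ref{T:log} and \ref{T:untruncated}}\label{S:log}

The product representation reduces Theorem \ref{T:log} to the case of one linear factor.

\begin{lemma}\label{L:factor}
Let $w$ be $\hat x$ or $\check x$. There are constants $B$ and $r_1$, depending only on $q$, such that
\[
\mean{\,\left|\log\Big|\frac{w-c}{x-c}\Big|\right|\,}\le B\min\Big\{1,\frac r{|c|}\Big\}
\]
for all $r\ge r_1$ and all $c\in\mathbb{C}$. The minimum is read as $1$ when $c=0$.
\end{lemma}

\begin{proof}
Let $v$ be either $w$ or $x$. Since $w=q^{\pm1/2}x+O(1/x)$, we can choose $r_1$ and $K\ge1$ such that $v/x$ is holomorphic on $r_1\le|x|\le\infty$, with $1/K\le|v/x|\le K$ there.

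If $|c|\ge2Kr$, then $|v/c|\le1/2$ on $|x|=r$, and so
\[
\big|\log|1-v/c|\big|\le2|v/c|\le2Kr/|c|.
\]

If $|c|<2Kr$, put $u=\log|(v-c)/x|$. Then $u\le\log(3K)$ on $|x|=r$. Also $u$ is subharmonic on $r\le|x|\le\infty$, so that $\mean{u}\ge u(\infty)\ge-\log K$. Hence
\[
\mean{|u|}=2\mean{u^+}-\mean{u}\le3\log(3K),
\]
while $\min\{1,r/|c|\}\ge1/(2K)$.

In either case, $\log|(w-c)/(x-c)|$ is the difference of the logarithms just estimated for $v=w$ and for $v=x$. The lemma follows.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T:log}}
Factor $f=g_0/g_\infty$ by \eqref{E:product}, and sum Lemma \ref{L:factor} over the zeros and poles $c$ of $f$. By \eqref{E:tail}, with $a=0$ and $a=\infty$,
\[
\mean{\,\big|\log|f(w)/f(x)|\big|\,}=O\big((\log r)^{s-1}\big)\qquad(w=\hat x,\ \check x).
\]
For large $|x|$ we have $|\hat x-\check x|\ge1$, and therefore
\[
\log^+\Big|\frac{(\D f)(x)}{f(x)}\Big|\le
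\log^+\Big|\frac{f(\hat x)}{f(x)}\Big|+\log^+\Big|\frac{f(\check x)}{f(x)}\Big|+\log2 .
\]
Averaging over $|x|=r$ proves the theorem.\qed

\subsubsection*{Proof of Theorem \ref{T:untruncated}}
Let $a,b\in A$ be distinct, with $b\ne\infty$, and put
\[
Q=\frac{g_\infty^2\,\D f}{g_a\,g_b}=
\begin{cases}
\dfrac1{a-b}\Big(\dfrac{\D f}{f-a}-\dfrac{\D f}{f-b}\Big),&a\ne\infty,\\[2ex]
\dfrac{\D f}{f-b},&a=\infty.
\end{cases}
\]
Subtracting a constant from $f$ changes neither $\D f$ nor $\sigma_{\log}$. So Theorem \ref{T:log} gives $m(r,Q)=O((\log r)^{s-1})$. By Jensen's formula,
\[
\mathfrak{N}_{\mathrm{AW}}(r,f)-N(r,f=a)-N(r,f=b)=\mean{\log|Q|}+O(1)\le m(r,Q)+O(1).
\]
Hence $\mathfrak{N}_{\mathrm{AW}}(r,f)\le\mu(r)+O((\log r)^{s-1})$, and \eqref{E:I} implies
\[
\sum_{a\in A}\big(T(r,f)-N(r,f=a)\big)\le2\,T(r,f)-\mathfrak{N}_{\mathrm{AW}}(r,f)+O\big((\log r)^{s-1}\big).
\]
By the first main theorem, this is the assertion.\qed

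\section{Concluding remarks}

The proof of Theorem \ref{T:main} uses very little about the operator. What matters is that $y(x)$ is holomorphic for large $|x|$ and satisfies $|y|<|x|$. No average of a shifted function has to be bounded from below, which is why the singular integrals of \cite[\S4]{CF} do not arise.

The growth hypothesis entered only through the bound $T(r,f)=O((\log r)^s)$. Whenever this bound holds for some $s\ge1$, the same proof gives the error term $O((\log r)^{s-1})+O(\log r)$, with no loss of an $\varepsilon$. For the infinite product in the introduction, and for rational expressions in such products, one may take $s=2$. The error in \eqref{E:main} is then $O(\log r)$.

\end{document}
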